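\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}

\title{On the exact $p$-rank of the class group of $\Q(N^{1/p})$\\ and its distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
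Let $p\ge5$ be prime and let $N$ be a product of $t$ distinct primes congruent to $1$ modulo $p$. We study the $p$-rank $r$ of the class group of $\Q(N^{1/p})$. For prime $N$ we remove the regularity condition from the upper bounds of Lecouturier and Schaefer--Stubley. When the primes above $N$ generate the $p$-class group of $\Q(\zeta_p)$, we replace the bounds by an equality: $r-t$ is the nullity of a triangular, partly alternating bilinear form. We then determine the limiting distribution of $r-t$ over all these integers $N$, unconditionally and for every $p$. Every value allowed by the shape of the form occurs with positive density, and the lower bound of Calegari--Emerton type is an equality outside a proportion $O(p^{-2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\ge5$. Put $F=\Q(\zeta_p)$ and $\Delta=\Gal(F/\Q)$. We write $\omega$ for the Teichm\"uller character and for its reduction, and $M(\omega^j)$ for the $\omega^j$-part of a $\Z_p[\Delta]$-module $M$. The $p$-rank of the class group of a number field $L$ is $r_L$. Let $\cN$ be the set of squarefree integers $>1$ whose prime factors are all $\equiv1\pmod p$. For $N\in\cN$, let $t$ be the number of prime factors of $N$, and put
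\[ K=\Q(N^{1/p}),\qquad A=\Cl\bigl(\Z[\zeta_p,1/N]\bigr)\otimes\F_p .\]

Suppose first that $N$ is prime. Choose a surjective homomorphism $\log:\F_N^\times\to\F_p$ and an element $\zeta\in\F_N^\times$ of order $p$. For odd $i$ with $1\le i\le p-4$, define elements of $\F_p$ by
\[ \cS_i=\sum_{k=1}^{N-1}\Bigl(\sum_{a=1}^{k-1}a^i\Bigr)\log k,\qquad
\cU_i=\sum_{a=1}^{p-1}a^{-1-i}\log(1-\zeta^a).\]
Let $\mu_1$ be $1$ if $\cS_1=0$ and $0$ otherwise. Let $\mu$ count the $i$ for which $\cS_i\ne0$ and $p$ does not divide the Bernoulli number $B_{i+1}$.

\begin{thm}[\cite{CE,Lec,SS}]\label{known}
If $N$ is prime, then $1+\mu_1\le r_K\le r_F+p-2-2\mu$.
\end{thm}

The lower bound is due to Calegari and Emerton; other proofs are in \cite{Lec,WWE}. Lecouturier \cite{Lec}, building on Iimura \cite{Iim}, introduced the sums $\cS_i$ and proved an upper bound with $\mu$ in place of $2\mu$. The form above is that of Schaefer and Stubley \cite{SS}, who also determined $r_K$ for $p=5$. Our first result removes the condition on Bernoulli numbers and reduces the term $r_F$.

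\begin{thm}\label{prime}
Let $N$ be prime. Let $\mu'$ count all the $i$ with $\cS_i\neq0$, and let $\mu''$ count those with $\cS_i=0$ and $\cU_i\ne0$. Then
\[ 1+\mu_1\le r_K\le \dim A+p-2-2\mu'-\mu''.\]
Moreover $A(\omega^{-i})=A(\omega^{1+i})=0$ unless $\cS_i=\cU_i=0$. In particular, for every $p$, we have $r_K=1$ if no $\cS_i$ vanishes.
\end{thm}

For regular $p$ this follows from \cite{SS}. For $p=37$, on the other hand, the upper bound in Theorem~\ref{known} is never less than $4$.

We next describe what lies between the two bounds, for any $N\in\cN$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $b\in H^1(G,\F_p(1))$ be the Kummer class of $N$. For $2\le j\le p-2$, let $X_j\subset H^1(G,\F_p(j))$ consist of the classes that are multiples of $b$ over $\Q_\ell$ for each $\ell\mid N$. This makes sense because $\mu_p\subset\Q_\ell$. Let $Y_j\subset X_j$ consist of the classes that are also trivial over $\Q_p$; it has codimension at most $1$. The Greenberg--Wiles formula gives
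\begin{equation}\label{GW}
\dim X_{p-j}=\dim Y_j+\begin{cases}1&\text{if $j$ is even,}\\0&\text{if $j$ is odd.}\end{cases}
\end{equation}
Let $Y_1$ be the group of products $\prod_{\ell\mid N}\ell^{y_\ell}$ lying in $N^{\Z}\Q_v^{\times p}$ for all $v\mid Np$, taken modulo $N$ and $p$-th powers. Put
\[ Y=Y_1\oplus\dots\oplus Y_{p-2},\qquad X=X_2\oplus\dots\oplus X_{p-2}.\]
Call a bilinear form $B:Y\times X\to\F_p$ \emph{admissible} if $B(Y_i,X_j)=0$ for $i+j\ge p$ and if $B$ is alternating on $Y_2\oplus\dots\oplus Y_{p-2}$. Write $\ker B\subset Y$ for its left kernel.

\begin{thm}\label{exact}
Let $N\in\cN$, and suppose that $A=0$, as is the case for regular $p$. Then
\[ r_K=t+\dim\ker B \]
for an admissible form $B$. The successive pairings induced by $B$, which determine $\dim\ker B$, are given by formula \eqref{pairing}.
\end{thm}

In particular
\begin{equation}\label{bounds}
t+\dim Y_{p-2}\le r_K\le t+\dim Y .
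\end{equation}
For prime $N$ we have $Y_1=0$ and $\dim Y_{p-2}=\dim X_2=\mu_1$, and \eqref{bounds} is the cohomological form of Theorem~\ref{known} proved in \cite{SS}. If also $p=5$, the only admissible form is zero, and we recover their formula for $r_K$.

Our main result says that $B$ behaves like a random admissible form. Let $\eta=1$ if $N\equiv1\pmod{p^2}$, and $\eta=0$ otherwise. Put
\[ \pi_u(m)=p^{-m(m+u)}\prod_{i>m}(1-p^{-i})\prod_{i=1}^{m+u}(1-p^{-i})^{-1}.\]
This is the limiting probability that $n+u$ random linear equations in $n$ unknowns over $\F_p$ have an $m$-dimensional solution space. Consider the following model.
\begin{itemize}
\item Take $\eta=1$ with probability $1/p$ and $\eta=0$ otherwise. Then draw $\dim Y_1$ with law $\pi_{1+\eta}$.
\item Independently for each even $j\in[2,p-3]$, draw $\dim X_j$ with law $\pi_0$, and let $Y_j$ be the kernel of a uniform linear form on $X_j$. For odd $j\in[3,p-2]$, take $Y_j\subset X_j$ of the dimensions given by \eqref{GW}.
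\item Draw $B$ uniformly among the admissible forms.
\end{itemize}

\begin{thm}\label{law}
Let $p\ge5$ be any prime. Let $N$ be uniform in $\cN\cap[1,T]$, and let $T\to\infty$. Then $A=0$ with probability tending to $1$. The joint law of $\eta$, the $\dim X_j$, the $\dim Y_i$ and $r_K-t$ tends to the joint law of $\eta$, the $\dim X_j$, the $\dim Y_i$ and $\dim\ker B$ in the model.
\end{thm}

\begin{cor}\label{sharp}
(i) Take any spaces $Y_1$ and $Y_j\subset X_j$, of codimension at most $1$, satisfying \eqref{GW}, and any admissible form $B$ on them. A positive proportion of $N\in\cN$ have these dimensions and satisfy $r_K=t+\dim\ker B$.

(ii) If $p\ge11$, the lower bound in \eqref{bounds} is an equality for a proportion at least $1-4/(p-1)^2$ of $N\in\cN$.
\end{cor}

By (i), Theorem~\ref{exact} gives the best possible estimate of $r_K-t$ on $\cN$ in terms of these dimensions. As an example, for $p=5$ the proportion of $N\in\cN$ with $r_K=t$ is
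\[ \pi_0(0)\bigl(\tfrac45\pi_2(0)+\tfrac15\pi_3(0)\bigr)\approx0.754.\]
We do not determine the distribution over prime $N$, since our method varies several prime factors at once.

Filtrations of this kind go back to Gras \cite{Gras} and Iimura, and their description by Massey products to Sharifi \cite{Sha}. The skew-symmetry is of Cassels--Tate type (\emph{cf.} \cite{MS}). For $p=3$ no higher pairing occurs, and densities were studied by Gerth \cite{Ger}. The analytic strategy, with boxes of integers and differences taken over cubes of primes, is that of Smith \cite{Smi}; see also \cite{KP}, and \cite{KS} for cubic twists over $\Q$. We carry it out with the arithmetic Milnor numbers of Morishita \cite{Mor}.

Section~2 sets up the cohomology. Theorem~\ref{prime} is proved in Section~3 and Theorem~\ref{exact} in Section~4. Section~5 introduces the Milnor numbers, and Section~6 shows that they oscillate. Section~7 finds the law of the spaces $X_j$ and $Y_i$, and Section~8 proves Theorem~\ref{law} and its corollary.

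\section{Review of the modules of Schaefer and Stubley (with complements)}

Write $H^n(M)=H^n(G,M)$, and $h^n(M)$ for its dimension. We use Poitou--Tate duality, Tate's Euler characteristic formula and the bound $\operatorname{cd}_pG\le2$; see \cite[Chapter~VIII]{NSW}.

Kummer theory identifies $H^1(\F_p(j))$ with the classes in $(F^\times/F^{\times p})(\omega^{1-j})$ whose valuations outside $Np$ are divisible by $p$. Since $F$ has a single prime above $p$, and it is principal, we also get an exact sequence
\begin{equation}\label{H2}
0\to A(\omega^{-j})\to H^2(\F_p(j+1))\xrightarrow{(\inv_\ell)_{\ell\mid N}}\F_p^t\to0 .
\end{equation}
By class field theory, the classes of $H^1(\F_p(j))$ that are trivial at all primes dividing $Np$ form the dual of $A(\omega^j)$. Recall that $A(\omega^0)=A(\omega)=0$.

Let $\kappa_\ell$ be a Kummer cocycle of $\ell$, and take $b=\sum_{\ell\mid N}\kappa_\ell$. For $0\le j-i\le p-1$, let $M(i,j)=\F_p[z]/(z^{j-i+1})$, with the action
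\[ (gf)(z)=\omega(g)^i\,e^{b(g)z}f(\omega(g)z).\]
These are the twisted symmetric powers of \cite{SS}. The composition factors run from the quotient $\F_p(i)$ to the socle $\F_p(j)$. With $d=j-i$, the coefficient of $z^d$ in $f(z)f'(-z)$ is a perfect equivariant pairing
\[ M(i,j)\times M(p-j,p-i)\to\F_p(1).\]

For each prime $\ell\equiv1\pmod p$, choose a place of $\overline\Q$ above $\ell$. The maximal pro-$p$ quotient of its decomposition group is generated by an inertia element $\tau_\ell$ and a Frobenius $\varphi_\ell$, with the single relator $\varrho_\ell=\varphi_\ell\tau_\ell\varphi_\ell^{-1}\tau_\ell^{-\ell}$. We normalize so that $\kappa_\ell(\tau_\ell)=1$ and $\kappa_\ell(\varphi_\ell)=0$.

Let $\ell\mid N$ and $d\le p-2$. Choose an integer $n\ge0$ congruent to $b(\varphi_\ell)$, so that $\varphi_\ell\tau_\ell^{-n}$ acts trivially on $M(i,j)$. Any local cocycle has $c(\tau_\ell^p)=(\tau_\ell-1)^{p-1}c(\tau_\ell)=0$. Hence the relator says precisely that $c(\varphi_\ell\tau_\ell^{-n})$ lies in the socle. Let $v_\ell(c)$ be the constant term of $c(\tau_\ell)$, and define $\lambda_\ell(c)\in\F_p$ by
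\begin{equation}\label{lambda}
\lambda_\ell(c)z^d=c(\varphi_\ell\tau_\ell^{-n})=c(\varphi_\ell)-(1+\tau_\ell+\dots+\tau_\ell^{n-1})c(\tau_\ell).
\end{equation}
Coboundaries vanish on $\varphi_\ell\tau_\ell^{-n}$ and take all values divisible by $z$ on $\tau_\ell$. So $(v_\ell,\lambda_\ell)$ identifies $H^1(\Q_\ell,M(i,j))$ with $\F_p^2$. For a global class we obtain vectors $v(c),\lambda(c)\in\F_p^t$.

\begin{lem}\label{local}
Let $d=j-i\le p-3$, let $c\in H^1(\Q_\ell,M(i,j))$ and let $c'\in H^1(\Q_\ell,M(p-j,p-i))$. Let $\partial c\in H^2(\Q_\ell,\F_p(j+1))$ be the obstruction to lifting $c$ to $M(i,j+1)$. With signs independent of $\ell$,
\[ \inv_\ell\partial c=\pm\lambda_\ell(c),\qquad
\inv_\ell(c\cup c')=\pm\bigl(\lambda_\ell(c)v_\ell(c')-(-1)^dv_\ell(c)\lambda_\ell(c')\bigr).\]
\end{lem}
\begin{proof}
For $d=0$ both statements are the formula for the tame Hilbert symbol. A class with $v_\ell=0$ comes from the socle, so the formulas involving such a class follow from the case $d=0$. By linearity we may therefore assume that $\lambda_\ell(c)=\lambda_\ell(c')=0$. Then $c$ lifts, by the description of cocycles above. Also $c'$ is the boundary of an element $a\in H^0(\Q_\ell,\F_p(p-j-1))$ for the dual extension $M(p-j-1,p-i)$. Thus $c\cup c'=\pm\partial c\cup a=0$.
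\end{proof}

\begin{lem}\label{rank}
We have $r_K=h^2(M(2,p))-\eta$.
\end{lem}
\begin{proof}
The basis $(e^{az})_{a\in\F_p}$ identifies $M(1,p)$ with $\operatorname{Ind}_K^\Q\mu_p$, and $M(2,p)$ with the kernel of the norm. So $H^1(M(2,p))$ is the group of $x\in K^\times/K^{\times p}$ with trivial norm and with valuations divisible by $p$ outside $Np$. The norm condition forces the same divisibility at every totally ramified prime, and this includes $p$ if $\eta=0$. If $\eta=1$, there are two primes above $p$, both of degree one. Divisibility at both is then one further condition, which $x=p$ fails.

The classes with all valuations divisible by $p$ have trivial norm. They form a space of dimension $r_K+(p-1)/2$, by Dirichlet's unit theorem. Hence $h^1(M(2,p))=r_K+(p-1)/2+\eta$. Finally $h^0(M(2,p))=0$, and the Euler characteristic formula gives $h^1-h^2=(p-1)/2$.
\end{proof}

For $2\le j\le p-1$ and $1\le d\le j-1$, put
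\[ I_j^d=\lambda\bigl(H^1(M(j-d+1,j))\bigr)\subset\F_p^t .\]
These spaces increase with $d$. If $\eta=1$, our modules split over $\Q_p$. The reciprocity law, applied to $\partial c\in H^2(\F_p(1))$, then shows that $\one=(1,\dots,1)$ is orthogonal to every $I_{p-1}^d$.

By Poitou--Tate duality, $y\in(I_{p-1}^1)^\perp$ if and only if $\prod\ell^{y_\ell}$ is a $p$-th power in $\Q_p$ and lies in $N^\Z\Q_\ell^{\times p}$ for all $\ell\mid N$. If $\eta=0$, each element of $Y_1$ has exactly one such representative. In both cases
\begin{equation}\label{Y1}
Y_1\simeq(I_{p-1}^1)^\perp/\langle\eta\one\rangle .
\end{equation}

\begin{prop}\label{devissage}
We have
\[ t+\codim I_2^1\le r_K\le t+\dim A+\dim Y_1+\sum_{j=2}^{p-2}\codim I_j^1 .\]
If $A=0$, then $r_K=t-\eta+\sum_{j=2}^{p-1}\codim I_j^{j-1}$.
\end{prop}
\begin{proof}
The surjection $H^2(M(2,j+1))\to H^2(M(2,j))$ has kernel
\[ H^2(\F_p(j+1))/\partial H^1(M(2,j)).\]
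By \eqref{H2} and Lemmas~\ref{local} and~\ref{rank}, $r_K$ therefore exceeds $t-\eta+\sum_{j=2}^{p-1}\codim I_j^{j-1}$ by an integer between $0$ and $\dim A$. Now use $I_j^1\subset I_j^{j-1}$, the inequality $\codim I_{p-1}^{p-2}\ge\eta$, and \eqref{Y1}.
\end{proof}

\section{Gauss sums without the regularity condition}

We prove Theorem~\ref{prime}. Let $N=1+pn$ be prime, and embed $F$ in $\Q_N$ by a prime $\mathfrak p$ at which $\zeta_p$ reduces to $\zeta$. Let $\varpi$ be the uniformizer of $\Q_N(\zeta_N)$ with $\varpi^{N-1}=-N$ and $\varpi\equiv\zeta_N-1\pmod{\varpi^2}$. Define $\Lambda:\Q_N(\zeta_N)^\times\to\F_p$ to be $0$ on $\varpi$ and $\log$ on units. A class of $H^1(\F_p(j))$ has $\lambda_N\ne0$ exactly when $\Lambda$ is nonzero on its Kummer element.

With $\omega_N$ the Teichm\"uller character modulo $N$, put
\[ \mathcal G_a=-\sum_{x=1}^{N-1}\omega_N(x)^{-an}\zeta_N^x,\qquad g_i=\prod_{a=1}^{p-1}\mathcal G_a^{\,\omega^i(a)} .\]
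The group $\Gal(F(\zeta_N)/F)$ multiplies the $\mathcal G_a$ by $p$-th roots of unity, and $\omega^{-i}\ne\omega$. So $g_i$ belongs to
\[ E_i=(\Z[\zeta_p,1/N]^\times\otimes\Z_p)(\omega^{-i}).\]
Stickelberger's congruence $\mathcal G_a\equiv\varpi^{an}/(an)!\pmod{\varpi^{an+1}}$ shows that $g_i$ has valuation $B_{1,\omega^i}=\frac1p\sum_a a\,\omega^i(a)$ at $\mathfrak p$. The next identity is due to Lecouturier \cite{Lec}. Modulo $p$ it has a short proof.

\begin{lem}
We have $\Lambda(g_i)=\cS_i$.
\end{lem}
\begin{proof}
The function $s(k)=\sum_{a=1}^{k-1}a^i\in\F_p$ has period $p$, and $s(p)=\sum_{r=1}^ps(r)=0$. Write $k=r+pm$ with $1\le r\le p$ and $0\le m<n$. Then $k\equiv-p(rn-m)\pmod N$. Summing by parts,
\[ \cS_i=\sum_{r=1}^ps(r)\log\frac{(rn)!}{((r-1)n)!}=-\sum_{r=1}^{p-1}r^i\log (rn)!=\Lambda(g_i).\qedhere\]
\end{proof}

Let $C$ and $C_N$ be the $\omega^{-i}$-parts of the $p$-class groups of $\Z[\zeta_p]$ and $\Z[\zeta_p,1/N]$. The units of $F$ have trivial $\omega^{-i}$-part, so the valuation at $\mathfrak p$ gives an exact sequence
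\[ 0\to E_i\to\Z_p\to C\to C_N\to0 .\]
By Mazur--Wiles \cite{MW}, $|C|=|\Z_p/B_{1,\omega^i}\Z_p|$. Hence $g_i=u^{|C_N|}$ for a generator $u$ of $E_i$, and
\begin{equation}\label{factor}
\cS_i=|C_N|\,\Lambda(u).
\end{equation}

\emph{Suppose that $\cS_i\ne0$.} Then $A(\omega^{-i})=0$, the space $H^1(\F_p(1+i))$ is spanned by $u$, and $\Lambda(u)\ne0$. Thus $I^1_{1+i}\ne0$. As $u$ is nontrivial at $N$, we also get $A(\omega^{1+i})=0$. Now consider the local classes with coefficients in $\F_p(-i)$ given by $u$ at $N$ and by $0$ at $p$. This pair is orthogonal to $u$, since the Hilbert symbol is alternating. By Poitou--Tate duality it comes from a global class, so $I^1_{p-1-i}\ne0$.

\emph{Suppose that $\cU_i\neq0$.} The cyclotomic unit $\theta=\prod_a(1-\zeta_p^a)^{\omega^{-1-i}(a)}$ defines a class in $H^1(\F_p(-i))$ with $\Lambda(\theta)=\cU_i$. So again $I^1_{p-1-i}\ne0$. The $\omega^{1+i}$-part of the $p$-class group of $F$ has the same order as that of the units modulo cyclotomic units \cite[Theorem~15.7]{Was}. It is trivial, because $\theta$ is not a $p$-th power. Hence $A(\omega^{1+i})=0$, and every unramified class in $H^1(\F_p(-i))$ is a multiple of $\theta$. Since $\theta$ is nontrivial at $N$, we get $A(\omega^{-i})=0$.

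The integers $1+i$ and $p-1-i$ run once through $[2,p-2]$, and $Y_1=0$. So Proposition~\ref{devissage} gives the upper bound. For $i=1$ we have $C=0$. If $\cS_1=0$, then \eqref{factor} gives $I_2^1=0$, and the lower bound follows. \qed

\section{Study of the higher pairings}

By a \emph{reduction} of $(Y,X)$ we mean the following data. Start with $Y_i^1=Y_i$ and $X_j^1=X_j$. At step $d=1,\dots,p-3$, one is given pairings
\[ \langle\ ,\ \rangle_d:Y_i^d\times X_j^d\to\F_p\qquad(i\ge1,\ j\ge2,\ i+j=p-d),\]
such that $\langle y,y'\rangle_d=-\langle y',y\rangle_d$ for $y\in Y_i^d$ and $y'\in Y_j^d$ when $i,j\ge2$. The left and right kernels are $Y_i^{d+1}$ and $X_j^{d+1}$. Skew-symmetry preserves the inclusions $Y_j^d\subset X_j^d$ needed at the next step. The \emph{outcome} is $\sum_i\dim Y_i^{p-1-i}$. A random reduction is \emph{uniform} if, given the previous steps, each step is uniform among all such families of pairings.

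Assume $A=0$. Put $Y_i^d=(I_{p-i}^d)^\perp\subset\F_p^t$, taken modulo $\eta\one$ if $i=1$. Let $X_j^d$ be the image of $H^1(M(j,j+d))$ in $H^1(\F_p(j))$. For $y\in Y_i^d$ and $x\in X_j^d$ with $i+j=p-d$, lift $x$ to $c\in H^1(M(j,j+d))$ and set
\begin{equation}\label{pairing}
\langle y,x\rangle_d=(-1)^i\sum_{\ell\mid N}y_\ell\,\lambda_\ell(c).
\end{equation}

\begin{prop}\label{arith}
If $A=0$, these pairings form a reduction of $(Y,X)$ with outcome $r_K-t$. Here $Y_i$ is identified with $Y_i^1$ by $v$ for $i\ge2$, and by \eqref{Y1} for $i=1$.
\end{prop}
\begin{proof}
By \eqref{H2} and Lemma~\ref{local}, a global class lifts one step further exactly when $\lambda$ vanishes on it. So $X_j^1=X_j$. As the lift $c$ of $x$ varies, $\lambda(c)$ runs through a coset of $I_{p-i}^d$. Hence \eqref{pairing} is well defined, with kernels $Y_i^{d+1}$ and $X_j^{d+1}$. The outcome is given by Proposition~\ref{devissage}.

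Let $i\ge2$. By Poitou--Tate duality and Lemma~\ref{local}, $y\in Y_i^d$ if and only if some class of $H^1(M(i,i+d-1))$ is trivial at $p$ and has $v=y$ and $\lambda=0$. For $d=1$ this class is unique, because $A=0$; thus $Y_i^1\simeq Y_i$. In general the class lifts to some $c_y\in H^1(M(i,i+d))$, so $Y_i^d\subset X_i^d$. The restriction of $c_y$ to $\Q_p$ comes from the socle.

Take $y\in Y_i^d$ and $y'\in Y_j^d$ with $i,j\ge2$ and $i+j=p-d$. The socles are orthogonal since $d\ge1$, so $c_{y'}\cup c_y$ is trivial at $p$. The reciprocity law gives
\[ \sum_\ell y_\ell\lambda_\ell(c_{y'})=(-1)^d\sum_\ell y'_\ell\lambda_\ell(c_y).\]
As $i+j+d$ is odd, this is the required skew-symmetry.
\end{proof}

\begin{lem}\label{model}
An admissible form $B$ induces a reduction with outcome $\dim\ker B$. If $B$ is uniform, so is this reduction.
\end{lem}
\begin{proof}
Let $Y_i^d$ consist of the $y\in Y_i$ having a lift $\tilde y\in y+Y_{>i}$ orthogonal to $X_{>p-i-d}$. Define $X_j^d$ and the lifts $\tilde x$ symmetrically. For $i+j=p-d$ put
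\[ \langle y,x\rangle_d=B(\tilde y,\tilde x)=B(\tilde y,x)=B(y,\tilde x).\]
One can correct $\tilde y$ by an element of $Y_{>i}$ to make it orthogonal to $X_{\ge j}$ exactly when it is orthogonal to $X_{\ge j}\cap Y_{>i}^\perp$. This last space consists of the lifts $\tilde x$. So the left kernel is $Y_i^{d+1}$, and likewise the right kernel is $X_j^{d+1}$. Skew-symmetry is inherited from $B$, and the $Y_i^{p-1-i}$ are the graded pieces of $\ker B$.

Let $B_d$ be the part of $B$ with $i+j=p-d$. The spaces and lifts at step $d$ depend only on $B_1,\dots,B_{d-1}$, and so does $\langle y,x\rangle_d-B_d(y,x)$. Every family of pairings allowed at step $d$ is the restriction of some $B_d$: extend it first in the right variable, then in the left one using skew-symmetry. Uniformity follows.
\end{proof}

Every reduction has positive probability for the uniform law, so every reduction comes from an admissible form. With Proposition~\ref{arith}, this proves Theorem~\ref{exact}.

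\section{Link with Milnor numbers}

We now introduce functions of a few primes, independent of $N$, in terms of which \eqref{pairing} can be computed.

Let $\Omega$ be the maximal pro-$p$ extension of $F$ unramified outside $p$ and the primes $\equiv1\pmod p$. Write $\Gamma=\Gal(\Omega/\Q)=P\rtimes\Delta$. Fix a finite set $S_0$, consisting of $p$ and primes $\equiv1\pmod p$, such that the primes above $S_0$ generate $\Cl(F)$. For a finite set $\Sigma\supset S_0$ of such primes, let $P_\Sigma$ be the quotient of $P$ unramified outside $\Sigma$. Choose $g_1,\dots,g_m\in P$ generating $P_{S_0}$.

By a \emph{generator} we mean one of the $g_i$ or one of the $\tau_\ell$ with $\ell\notin S_0$. Let $\cF$ be the free pro-$p$ group on the formal $\Delta$-conjugates of the generators, converging to $1$. Then $\Phi=\cF\rtimes\Delta$ maps onto $\Gamma$. Lift all the $\varphi_\ell$, and the $\tau_\ell$ with $\ell\in S_0\setminus\{p\}$, to $\cF$ once and for all. Let $\cF_\Sigma$ be the quotient of $\cF$ by the conjugates of the $\tau_\ell$ with $\ell\notin\Sigma$. Since $P_{S_0}$ is finitely presented, we can choose $\rho_1,\dots,\rho_s\in\ker(\cF\to P)$ whose images normally generate $\ker(\cF_{S_0}\to P_{S_0})$. The following is a form of Koch's presentation theorem.

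\begin{lem}\label{presentation}
The kernel $R$ of $\cF_\Sigma\to P_\Sigma$ is normally generated by the $\Delta$-conjugates of the $\rho_h$ and of the $\varrho_\ell$ with $\ell\in\Sigma\setminus S_0$.
\end{lem}
\begin{proof}
Let $\theta:R\to\F_p$ be an $\cF_\Sigma$-invariant homomorphism killing these elements. It suffices to show that $\theta=0$. Pushing out along $\theta$ gives a central extension of $P_\Sigma$ by $\F_p$. By \cite[(10.4.8)]{NSW} and the choice of $S_0$,
\[ H^2(P_\Sigma,\F_p)\simeq\operatorname{Br}(\mathcal O_{F,\Sigma})[p],\]
and the same holds for $S_0$. As $\theta$ kills the local relators, the extension has zero invariants outside $S_0$. It is therefore inflated from an extension $\widetilde P$ of $P_{S_0}$. We get a homomorphism $f:\cF_\Sigma\to\widetilde P$ with $f|_R=\theta$, which sends the conjugates of the $\tau_\ell$, $\ell\notin S_0$, into $\F_p$.

By class field theory and the choice of $S_0$, a character $P_\Sigma\to\F_p$ can take arbitrary values on these inertia elements. After twisting by such a character, $f$ kills them, and $f|_R$ is unchanged. Then $f$ factors through $\cF_{S_0}$ and kills the $\rho_h$. So it factors through $P_{S_0}$, and $\theta=0$.
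\end{proof}

A cocycle of $\Phi$ with values in a finite $\F_p[\Gamma]$-module, and vanishing on $\Delta$, is freely determined by its values on the generators (almost all of them zero). Take finitely many variables $z_\ell$, indexed by primes $\equiv1\pmod p$. Let $\Gamma$ act on the polynomials over $\F_p$ in these variables, modulo terms of degree $\ge p-1$, by
\[ (gf)\bigl((z_\ell)\bigr)=\omega(g)^j\exp\Bigl(\sum_\ell\kappa_\ell(g)z_\ell\Bigr)f\bigl((\omega(g)z_\ell)\bigr).\]
For a generator $\gamma$, let $c_{\gamma,j}$ be the cocycle equal to $1$ on $\gamma$ and to $0$ on $\Delta$ and the other generators. For $w\in\cF$ and a monomial $\mathbf m$, define the \emph{Milnor number}
\[ [\gamma,\mathbf m,w]_j=\text{the coefficient of $\mathbf m$ in }c_{\gamma,j}(w).\]
It does not depend on which other variables are present.

Substitute $z_\ell=z$ for all $\ell\mid N$. A cocycle $c:\Phi\to M(j,j+d)$ that vanishes on $\Delta$ and has $c(\gamma)=\sum_eu_{\gamma,e}z^e$ then satisfies
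\begin{equation}\label{expand}
c(w)=\sum_{\gamma,e,\mathbf m}u_{\gamma,e}\,[\gamma,\mathbf m,w]_{j+e}\,z^{e+\deg\mathbf m},
\end{equation}
where $\mathbf m$ runs over the monomials in the $z_\ell$ with $\ell\mid N$.

For $\delta\in\Delta$ and $\ell\notin S_0$, we may replace $(\tau_\ell,\varphi_\ell)$ by $(\delta\tau_\ell^{1/\omega(\delta)}\delta^{-1},\delta\varphi_\ell\delta^{-1})$. This changes the chosen prime of $F$ above $\ell$. It changes neither $\Phi$ nor the cocycles attached to the other generators. We call $\delta$ a \emph{mark} on $\ell$.

\section{Oscillation of the Milnor numbers}

Let $T$ be large and put $\cL=\log\log T$; from now on $\log$ is the real logarithm. Constants may depend on $p$ and on the choices of Section~5. A quantity is \emph{negligible} if it is $O(\exp(-\cL^C))$ for every $C$. A sum of $\exp(\cL^{O(1)})$ uniformly negligible terms is negligible.

Put $T_0=\exp(e^{\sqrt\cL})$ and cut $(T_0,\infty)$ into intervals $(y,\,y+y(\log T)^{-3}]$. By the prime number theorem, such an interval below $T$ contains $\gg y(\log T)^{-4}$ primes $\equiv1\pmod p$. Let $T_1,T_2,T_3$ be the endpoints nearest to $\exp(e^{3\sqrt\cL})$, $\exp(e^{\cL/4})$ and $\exp(e^{\cL/2})$.

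A \emph{box} is the set of $N\in\cN$ with prescribed prime factors $\le T_0$, with one \emph{variable} prime factor in each of finitely many prescribed distinct intervals, and with no other factor. Call a prime \emph{small} if it is $\le T_1$, and \emph{large} otherwise. A box is \emph{good} if it lies in $[1,T]$, has $t\le\cL$, has at most $\cL^{2/3}$ small primes, and has at least $\cL/(5p)$ primes in each of
\[ J_1=(T_2,T_3],\qquad J_2=(T_3,T].\]

The good boxes are disjoint, and they cover a proportion $1-o(1)$ of $\cN_T=\cN\cap[1,T]$. Indeed $|\cN_T|\asymp T(\log T)^{1/(p-1)-1}$. Only $O(T(\log T)^{-2})$ integers up to $T$ have two prime factors in one interval, or belong to a box not contained in $[1,T]$. For the other conditions, let $\nu_E(N)$ count the factors of $N$ in a set $E$ of primes $\equiv1\pmod p$ up to $T$. The standard upper bound for nonnegative multiplicative functions \cite[Theorem~01]{HT} gives
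\[ \sum_{N\in\cN_T}a^{\nu_E(N)}\ll|\cN_T|\exp\Bigl((a-1)\sum_{\ell\in E}1/\ell\Bigr)\qquad(0<a\le2),\]
and Markov's inequality applies.

It therefore suffices to prove Theorem~\ref{law} uniformly in good boxes. Fix one, and give each variable prime an independent uniform mark. Each variable then runs uniformly over the primes of $F$ of degree one with norm in its interval. Write $\mathbf E$ for averages, and put $\psi(a)=e^{2\pi ia/p}$.

We need a bilinear estimate, proved by the classical method of Linnik and Heilbronn.

\begin{lem}\label{sieve}
Let $E$ be a number field of degree $O(1)$, and let $T_0\le D_1,D_2\le 2T$. Let $\mathcal X$ be a set of at most $D_1$ characters of $\Gal(\overline\Q/E)$ of order $p$, each cutting out a field of absolute discriminant $D_1^{O(1)}$. There is $c>0$ such that, for any coefficients $|\beta_{\mathfrak l}|\le1$ indexed by the primes of $E$,
\[ \sum_{\chi\in\mathcal X}\Bigl|\sum_{\mathrm N\mathfrak l\le D_2}\beta_{\mathfrak l}\chi(\mathfrak l)\Bigr|\ll D_1D_2(\log T)^{O(1)}T_0^{-c}.\]
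\end{lem}
\begin{proof}
For $\chi\ne\chi'$, the convexity bound for Hecke $L$-functions gives
\[ \sum_{\mathfrak n}\chi(\mathfrak n)\overline{\chi'(\mathfrak n)}e^{-\mathrm N\mathfrak n/y}\ll D_1^{O(1)}y^{1/2}.\]
For $\chi=\chi'$ the sum is $\ll y(\log y)^{O(1)}$, by comparison with a divisor function. By duality, if $y\ge D_1^C$ with $C$ large enough, then
\[ \sum_\chi\Bigl|\sum_{\mathrm N\mathfrak n\le y}a_{\mathfrak n}\chi(\mathfrak n)\Bigr|^2\ll y(\log y)^{O(1)}\sum|a_{\mathfrak n}|^2 .\]
Let $k$ be the least integer with $y=D_2^k\ge D_1^C$. Apply this inequality to the $k$-th power of the sum over primes, for which $\sum|a_{\mathfrak n}|^2\le k!\,([E:\Q]D_2)^k$. By H\"older's inequality, the sum in the statement is $\ll D_1^{1-1/(2k)}D_2\sqrt k\,(\log T)^{O(1)}$. Finally $k\le1+C\log D_1/\log D_2$, so $k\ll\log T$ and $D_1^{1/(2k)}\ge T_0^{1/(2+2C)}$.
\end{proof}

\begin{prop}\label{oscillation}
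Let $1\le d\le p-3$ and $\xi\in\F_p^\times$. Let $V$ consist of $d+2$ distinct variables $q_1,\dots,q_d\in J_1$ and $\ell,\ell'\in J_2$. For each $w\in V$, let $f_w$ be a function of these variables, bounded by $1$ and independent of $w$. Then
\[ \mathbf E\ \psi\bigl(\xi\,[\tau_\ell,z_{q_1}\cdots z_{q_d},\varphi_{\ell'}]_j\bigr)\prod_{w\in V}f_w \]
is negligible, uniformly in the $f_w$.
\end{prop}
\begin{proof}
We may fix the marks. For $I\subset\{1,\dots,d\}$ put $z_I=\prod_{i\in I}z_{q_i}$. Split the average into $O(1)$ parts by prescribing the values of all the numbers
\begin{equation}\label{colours}
[\tau_\ell,z_I,\rho_h]_j,\qquad[\tau_\ell,z_I,\varphi_{q_i}]_j\ \ (i\notin I),\qquad\kappa_{q_i}(\varphi_\ell),\qquad\kappa_{q_i}(\varphi_{\ell'}).
\end{equation}
None of them involves both $\ell$ and $\ell'$, so the indicator of a part can be absorbed in $f_\ell f_{\ell'}$.

Apply Cauchy--Schwarz in each $q_i$ in turn. This removes the $f_{q_i}$, and bounds the $2^d$-th power of the absolute value of the average by
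\[ \mathbf E_{q^0,q^1}\Bigl|\mathbf E_{\ell,\ell'}\,\alpha(\ell)\beta(\ell')\,\psi\Bigl(\xi\sum_{\nu\in\{0,1\}^d}(-1)^{|\nu|}\bigl[\tau_\ell,\textstyle\prod_iz_{q_i^{\nu_i}},\varphi_{\ell'}\bigr]_j\Bigr)\Bigr|.\]
Here $\alpha$ and $\beta$ depend on $(q^0,q^1)$ and are bounded by $1$. They vanish unless the relevant numbers \eqref{colours} take the prescribed values at all $2^d$ vertices $(q_i^{\nu_i})_i$. The terms with $q_i^0=q_i^1$ for some $i$ are negligible. Fix any other $(q^0,q^1)$.

Specialize to $\F_p[\epsilon_1,\dots,\epsilon_d]/(\epsilon_1^2,\dots,\epsilon_d^2)$ by $z_{q_i^0}\mapsto\epsilon_i$ and $z_{q_i^1}\mapsto-\epsilon_i$. The alternating sum above becomes the coefficient of $\epsilon_1\cdots\epsilon_d$ in $c_{\tau_\ell,j}(\varphi_{\ell'})$. Fix $\ell_*$ with $\alpha(\ell_*)\ne0$. For $\ell\ne\ell_*$ with $\alpha(\ell)\ne0$, put $c=c_{\tau_\ell,j}-c_{\tau_{\ell_*},j}$.

We claim that $c$ descends to $\Gamma$. We check the relators of Lemma~\ref{presentation}, for $\Sigma=S_0\cup\{\ell,\ell_*\}\cup\{q_i^0,q_i^1\}_i$.
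\begin{itemize}
\item The first numbers in \eqref{colours} agree for $\ell$ and $\ell_*$, so $c(\rho_h)=0$.
\item Let $q$ be $q_i^0$ or $q_i^1$. Since $c(\tau_q)=0$, we have $c(\varrho_q)=(1-\tau_q)c(\varphi_q)=\mp\epsilon_ic(\varphi_q)$. This vanishes because the second numbers agree for $\ell$ and $\ell_*$.
\item The third numbers agree for $q_i^0$ and $q_i^1$, so $\varphi_\ell$ acts trivially. So does $\tau_\ell$. Hence $c(\varrho_\ell)=(1-\ell)c(\tau_\ell)=0$, and likewise for $\ell_*$.
\end{itemize}
This proves the claim.

Let $E$ be obtained from $F$ by adjoining the $p$-th roots of the $q_i^0/q_i^1$. Its absolute Galois group acts trivially on our module. So the coefficient of $\epsilon_1\cdots\epsilon_d$ in $\xi c$, composed with $\psi$, is a character $\chi_\ell$ of that group, unramified outside $\Sigma$. For $g=\prod_i\tau_{q_i^0}$ we have
\[ c(g\tau_\ell g^{-1})=\prod_i(1+\epsilon_i).\]
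Thus $\chi_\ell$ is ramified above $\ell$, and the $\chi_\ell$ are distinct. Their discriminants are $\ell^{O(1)}$, because $J_1$ lies below $J_2$.

If $\beta(\ell')\ne0$, the fourth numbers in \eqref{colours} show that $\ell'$ splits completely in $E$. Then $\varphi_{\ell'}$ is a Frobenius at a prime $\mathfrak l'$ of $E$ of norm $\ell'$. Absorb the contribution of $c_{\tau_{\ell_*},j}$ in $\beta$. Apart from the negligible term $\ell=\ell_*$, the inner average is now $\mathbf E\,\alpha(\ell)\beta(\ell')\chi_\ell(\mathfrak l')$. It is negligible by Lemma~\ref{sieve}.
\end{proof}

\section{Study of the spaces $X_j$ and $Y_i$}

Index the coordinates of $\F_p^t$ by the prime factors of $N$ in increasing order. Call a $k$-tuple of vectors \emph{generic} if each element of $\F_p^k$ occurs as its tuple of coordinates at no fewer than $p$ indices in $J_1$, and likewise in $J_2$. For fixed $k$, the proportion of non-generic tuples is $O(e^{-c_k\cL})$ with $c_k>0$. Genericity is preserved by invertible linear substitutions, by passing to subtuples, and by adding multiples of $\one$. We apply this notion to elements of $X_j$ through $v$, and to elements of $Y_1$ through their exponents.

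\begin{prop}\label{first}
Uniformly in good boxes, the joint law of $\eta$, the $\dim X_j$ and the $\dim Y_i$ tends to that of the model. With probability $1-o(1)$, bases of $Y_1,X_2,\dots,X_{p-2}$ together form a generic tuple.
\end{prop}
\begin{proof}
\emph{Coordinates.} Take $j$ modulo $p-1$. Let $H_j$ be the space of classes in $H^1(\Q,\F_p(j))$ unramified outside $S_0$, and put $L_j=\bigoplus_{v\in S_0}H^1(\Q_v,\F_p(j))$. By the choice of $S_0$ and by duality, the localization map $\loc$ embeds $H_j$ in $L_j$ as the annihilator of $H_{p-j}$.

For $2\le j\le p-2$, choose complements $C_j$ of $H_j$ with $C_{p-j}=C_j^\perp$. For $\ell\notin S_0$, let $e_{\ell,j}$ be the class unramified outside $S_0\cup\{\ell\}$ with $e_{\ell,j}(\tau_\ell)=1$ and $\loc e_{\ell,j}\in C_j$. Let $e_{\ell,1}=\kappa_\ell$, and let $e_{\ell,0}$ be the character of conductor $\ell$ with $e_{\ell,0}(\tau_\ell)=1$. The reciprocity law gives
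\begin{equation}\label{rec}
e_{\ell,j}(\varphi_{\ell'})=e_{\ell',p-j}(\varphi_\ell)\qquad(\ell\ne\ell').
\end{equation}
For $2\le j\le p-2$ it also identifies $\loc e_{\ell,j}\in C_j\simeq H_{p-j}^\vee$ with $h\mapsto\pm h(\varphi_\ell)$.

Write $x=h+\sum x_\ell e_{\ell,j}$, where $h\in H_j$ and $\ell$ runs over the factors of $N$ outside $S_0$. Then $x\in X_j$ if and only if
\begin{equation}\label{condX}
\loc x\in L_j'\qquad\text{and}\qquad x(\varphi_{\ell'})=x_{\ell'}\,b(\varphi_{\ell'})\quad(\ell'\mid N,\ \ell'\notin S_0).
\end{equation}
Here $L_j'$ imposes one condition at each $v\ne p$: to be a multiple of $b$ if $v\mid N$, and to be unramified otherwise. For $Y_j$ there is one more condition, at $p$. For even $j\in[2,p-3]$, the Euler characteristic formula gives $\dim H_j=|S_0|-1=\codim L_j'$.

Let $\chi_p\in H_0$ have conductor $p^2$. The space $Y_1\subset\F_p^t/\langle\one\rangle$ is defined by
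\begin{equation}\label{condY}
\sum_{\ell\ne\ell'}(y_\ell-y_{\ell'})\kappa_\ell(\varphi_{\ell'})=0\quad(\ell'\mid N),\qquad \eta\sum_\ell y_\ell\chi_p(\varphi_\ell)=0 ,
\end{equation}
and $\eta=1$ exactly when $\sum_\ell\chi_p(\varphi_\ell)=0$.

\emph{Equidistribution.} Sort the numbers $h(\varphi_{\ell'})$, for $h$ in bases of the $H_j$, and $e_{\ell,j}(\varphi_{\ell'})$, for $\ell\le\ell'$, into four groups:
\begin{enumerate}
\item[(a)] those with $\ell'$ small;
\item[(b)] the $h(\varphi_{\ell'})$ and $e_{\ell,j}(\varphi_{\ell'})$ with $\ell'$ large and $\ell$ small;
\item[(c)] the $e_{\ell,j}(\varphi_\ell)$ with $\ell$ large;
\item[(d)] the $e_{\ell,j}(\varphi_{\ell'})$ with $\ell<\ell'$ both large.
\end{enumerate}
We claim that, up to a negligible error in total variation, (b) is uniform and independent of (a), and (d) is uniform and independent of (a), (b) and (c). We claim nothing about (c).

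There are $O(\cL^2)$ numbers, so it suffices to bound each relevant Fourier coefficient. Suppose the character involves some $e_{\ell,j}(\varphi_{\ell'})$ with $\ell<\ell'$ both variable. Fix the other primes. The coefficient is then an average of
\[ \alpha(\ell)\beta(\ell')\,\psi\Bigl(\sum_ja_je_{\ell,j}(\varphi_{\ell'})\Bigr),\qquad(a_j)\ne0 .\]
The homomorphism $\sum_ja_je_{\ell,j}$ of $P$ is ramified above $\ell$, since its value on $\delta\tau_\ell\delta^{-1}$ is $\sum_ja_j\omega(\delta)^j$. So Lemma~\ref{sieve} applies with $E=F$, once the marks are fixed.

In the remaining case, the character involves only (a) and those numbers of (b) that come from $H_j$ or from primes $\le T_0$. As a function of some large marked prime, it is then a constant times a Hecke character of $F$ of order $p$. The logarithm of its conductor is $O(\cL\log T_0)=o(\sqrt{\log T_1})$. This character is not real, so it has no exceptional zero. The prime number theorem \cite[Theorems~5.13 and~5.35]{IK} bounds its sum over primes of norm up to $y\ge T_1$ by $O(y\exp(-c\sqrt{\log y}))$. This proves the claim.

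We now treat the claim as exact. We always reveal the numbers of (b) and (d) with $j=0,1$ first. Together with (a), they determine $\eta$, $Y_1$, the $L_j'$ and the $b(\varphi_\ell)$. Conditionally on them, the claim remains true for the other $j$.

\emph{Non-generic tuples.} Fix $k$ candidate vectors for the spaces $Y_1,X_2,\dots,X_{p-2}$, linearly independent within each space. We show that they all satisfy their conditions with probability at most $p^{-kt+o(\cL)}$.

For $Y_1$, choose at most $k+1$ pivot indices on which the vectors and $\one$ are independent. At every other large $\ell'$, the equations \eqref{condY} are independent conditions on the $\kappa_\ell(\varphi_{\ell'})$ with $\ell$ a pivot.

For each $X_j$, change basis so that some vectors vanish at all large primes, while the rest are independent on at most $k$ large pivots. For vectors of the first kind, the equations \eqref{condX} at large $\ell'$ are independent conditions on (b). Now fix (a), (b) and (c). For vectors of the second kind, consider the equations at the large $\ell'$ that are not pivots for any $j$. They are independent conditions on the $e_{\ell,j}(\varphi_{\ell'})$ with $\ell$ a pivot, which by \eqref{rec} are distinct numbers of (d). This gives the bound.

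There are $O(p^{kt}e^{-c_k\cL})$ non-generic candidates. So the expected number of non-generic solutions tends to $0$.

\emph{Moments.} Put $Z_1=Y_1$ and $u_1=1+\eta$. For each even $j\in[2,p-3]$, let $(Z_j,u_j)$ be either $(X_j,0)$ or $(Y_j,1)$. Condition on $\eta$, and count the choices of $k_j$ independent vectors in each $Z_j$. We need only count generic tuples.

For such a tuple, \eqref{condY} holds with probability $p^{-k_1(t+\eta)}$, and each vector has $p^{t-1}$ possible values. Now let $j$ be even, and fix the coordinates $x_\ell$. By (b), the $k_j$ sums $\sum x_\ell\loc e_{\ell,j}$ are uniform in $C_j$. So the expected number of tuples $h$ meeting the conditions at $S_0$ is $p^{-u_jk_j}$. The equations at each $\ell'\notin S_0$ hold with probability $p^{-k_j}$, by (b) if $\ell'$ is small and then by (d) if it is large. These events use distinct numbers, because \eqref{rec} exchanges even and odd indices. Summing over the $x_\ell$, the expected count tends to
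\[ \prod_jp^{-u_jk_j},\]
which is its value in the model.

The dimensions are therefore tight, and every limit law has these moments. The moments determine the joint law of the $\dim Z_j$ through the inversion formula
\[ 1_{n=m}=\sum_{k\ge m}(-1)^{k-m}p^{\binom{k-m}2}\binom km_{\!p}\binom nk_{\!p}.\]
The averaged series converge absolutely, since $\binom nk_p$ is the number of independent $k$-tuples divided by $|\mathrm{GL}_k(\F_p)|\asymp p^{k^2}$.

The possible pairs $(\dim X_j,\dim Y_j)$ form a chain $(0,0)<(1,0)<(1,1)<\cdots$. Each final segment of it is defined by one coordinate alone. So the laws obtained for all choices of the $Z_j$ determine the joint law for even $j$, and \eqref{GW} gives the odd $j$. Tightness and the bound for non-generic tuples give the last assertion.
\end{proof}

\section{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{law}]
By Proposition~\ref{first}, we may restrict to the event that bases of $Y_1,X_2,\dots,X_{p-2}$ form a generic tuple. Then $v$ is injective on each $X_j$. A nonzero linear form on $A(\omega^j)$ would give a nonzero class of $X_j$ with $v=0$, so $A=0$. By Proposition~\ref{arith} and Lemma~\ref{model}, it remains to show that the reduction \eqref{pairing} is uniform, up to a negligible error.

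Consider the numbers $\kappa_\ell(\varphi_{\ell'})$ and $[\gamma,\mathbf m,w]_j$, where $w$ is a $\rho_h$, a $\varphi_\ell$ or a $\tau_\ell$, and where all primes occurring divide $N$ or lie in $S_0$. There are $\cL^{O(1)}$ of them. For $d\ge1$, partition the marked box into \emph{$d$-cells} according to the values of those that involve at most $d+1$ variable primes. There are $\exp(\cL^{O(1)})$ cells.

Take a cocycle $\Phi\to M(j,j+d)$ that vanishes on $\Delta$ and on the generators $\tau_\ell$ with $\ell\nmid N$. By Lemma~\ref{presentation}, it defines a cocycle of $G$ exactly when it kills
\begin{itemize}
\item the $\rho_h$, and the $\tau_\ell$ with $\ell\in S_0$ and $\ell\nmid Np$;
\item the $\varrho_\ell$ with $\ell\mid N$ and $\ell\notin S_0$.
\end{itemize}
By \eqref{expand}, the first conditions use Milnor numbers in at most $d+1$ variables. So do the second, since they involve only $b(\varphi_\ell)$ and the coefficients of $c(\varphi_\ell)$ in degrees $<d$. Thus the allowed values $(u_{\gamma,e})$ are the same throughout a $d$-cell. The same count, with \eqref{lambda}, shows that the $I_j^d$ are constant on a $d$-cell. Hence a $d$-cell determines the genericity event, the earlier steps of the reduction, the spaces $Y_i^d$ and $v(X_j^d)$, and coordinates $u_{\gamma,e}$ for lifts of the elements of $X_j^d$.

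Fix a $d$-cell on which genericity holds. Choose a basis of each $Y_i^d$ occurring at step $d$, with representatives in $(I^d_{p-1})^\perp$ for $i=1$. For $i\ge2$, extend it to a basis of $X_i^d$. Enumerate all these vectors as $w_1,w_2,\dots$. By skew-symmetry, step $d$ is freely determined by the entries $\langle w_a,w_{a'}\rangle_d$, provided that we omit the diagonal entries and keep only one of two transposed entries whenever both are defined.

Let $\Psi$ be a nonzero linear combination of the entries kept. Suppose that $\langle w_a,w_{a'}\rangle_d$ occurs in it, with $w_{a'}\in X_j^d$. By genericity we can choose distinct variables as follows:
\begin{itemize}
\item $\ell\in J_2$, at which $w_{a'}$ has coordinate $1$ and all the other vectors vanish;
\item $\ell'\in J_2$, at which $w_a$ has coordinate $1$ and all the other vectors vanish;
\item $q_1,\dots,q_d\in J_1$, at which all the vectors vanish.
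\end{itemize}
Expand $\Psi$ by \eqref{pairing}, \eqref{lambda} and \eqref{expand}. The last term of \eqref{lambda} is constant on the cell. So $\Psi$ is a constant plus a linear combination of Milnor numbers, with coefficients depending only on the cell.

Suppose one of these Milnor numbers involves all $d+2$ chosen variables. Then $e=0$, its generator and its Frobenius belong to two distinct chosen variables, and the other $d$ make up the monomial. Its coefficient vanishes if the generator or the Frobenius belongs to some $q_i$. It also vanishes for the generator $\tau_{\ell'}$ and the Frobenius $\varphi_\ell$, because $\langle w_{a'},w_a\rangle_d$ does not occur in $\Psi$. Therefore, on the cell,
\[ \Psi=\xi\,[\tau_\ell,z_{q_1}\cdots z_{q_d},\varphi_{\ell'}]_j+\text{terms that each omit a chosen variable},\]
with $\xi\ne0$. The indicator of the cell is also a product of functions that each omit a chosen variable. Fix the remaining primes and apply Proposition~\ref{oscillation}. The average of $\psi(\Psi)$ times the indicator of the cell is negligible.

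Summing over the $\exp(\cL^{O(1)})$ cells and combinations $\Psi$ shows that step $d$ is uniform given the earlier steps, up to a negligible error in total variation. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The data in (i) have positive probability in the model.

For (ii), work in the model and count the $y\in\ker B$ whose first nonzero component lies in $Y_i$, for $i\le p-3$. There are $(|Y_i|-1)|Y_{>i}|$ candidates. Each must be orthogonal to $X_{<p-i}$. By \eqref{GW}, the dimension of this space exceeds $\dim Y_{>i}$ by the number of even integers in $(i,p-3]$. These linear conditions on $B$ are independent, except for the relation $B(y,y)=0$ when $2\le i<p/2$.

The mean of $|Y_i|-1$ is $1/p$ for even $i$ and at most $1$ for odd $i$. So the expected number of such $y$ is at most $p^{-\lfloor(p-1-i)/2\rfloor}$ if $i>p/2$, and at most $p$ times this if $i<p/2$. For $p\ge11$, each of the two ranges of $i$ contributes at most $2/(p-1)$ in total. If $\ker B\ne Y_{p-2}$, there are at least $p-1$ such $y$. This event therefore has probability at most $4/(p-1)^2$.
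\end{proof}

\end{document}
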